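\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problem}{Problem Y-RH}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\oA}{\mathrm A}
\newcommand{\oB}{\mathrm B}
\newcommand{\oI}{\mathrm I}
\newcommand{\oK}{\mathrm K}
\newcommand{\oL}{\mathrm L}
\newcommand{\oS}{\mathrm S}
\newcommand{\oT}{\mathrm T}
\newcommand{\oU}{\mathrm U}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Gap probability for the critical process]{A short proof of the gap probability formula\\ for critical products of random matrices}
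\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest singular values of a product of $M$ Ginibre matrices of size $N\times N$ are described, as $M/N\to\alpha>0$, by the critical determinantal process. Berezin and Strahov expressed the probability that this process avoids $(a,+\infty)$ by a formula of Tracy--Widom type, whose integrand is defined through a $2\times2$ Riemann--Hilbert problem, and they found the right-tail asymptotics of the integrand. We give a short proof of their theorem in full. The gap probability at $a+x+y$ is written as $\det(\oI-\oB_y\oA_x)$, where each factor has a derivative of rank one. The mixed derivative in $x$ and $y$ is then a product of two numbers, which are the required Riemann--Hilbert coefficients. The proof needs no Fourier conjugation, no theory of integrable operators, no Lax equation, and no bounds for singular integral operators.
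\end{abstract}

\maketitle

\section{Introduction}
The distribution function of the rightmost particle of a determinantal point process is a gap probability, and hence a Fredholm determinant. For the Airy kernel, Tracy and Widom~\cite{TW1} showed that the second logarithmic derivative of this determinant is minus the square of a Painlev\'e~II transcendent. It is natural to look for a similar formula whenever a new edge process is found.

One such process comes from products of independent complex Ginibre matrices, whose singular values are determinantal by the work of Akemann, Kieburg, and Wei~\cite{AKW}. The regime in which the number of factors is proportional to their size was studied by Akemann, Burda, and Kieburg~\cite{ABK} and by Liu, Wang, and Wang~\cite{LWW}. Its soft edge limit is called the \textit{critical determinantal process}. For further work on this process, see Ahn~\cite{Ahn}, Berezin and Strahov~\cite{BS2}, and Berezin~\cite{Ber}.

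Berezin and Strahov~\cite[Theorem 3.4]{BS} proved that the second logarithmic derivative of the corresponding gap probability is a product of two coefficients in a $2\times2$ Riemann--Hilbert problem, and they determined its behavior at $+\infty$. Their proof follows Bertola and Cafasso~\cite{BC} and Claeys, Girotti, and Stivigny~\cite{CGS}. It conjugates the operator by the Fourier transform and by multipliers with unbounded inverses, applies the theory of Its, Izergin, Korepin, and Slavnov~\cite{IIKS}, derives a Lax equation, and ends with a small-norm analysis on varying contours. A second route to formulas of this type, through products of Hankel operators, was developed by Krajenbrink~\cite{Kr} and Bothner~\cite{Bo}.

The purpose of this paper is to prove the theorem of Berezin and Strahov by a simpler argument. Instead of differentiating twice in the endpoint $a$, we let each of the two factors of the operator carry a part of the endpoint, and we differentiate each factor once. Both derivatives have rank one, so the answer appears directly as a product. The two functions that enter this product also give an explicit solution of the Riemann--Hilbert problem. For large $a$ both are close to the constant~$1$, and the asymptotics follows.

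The paper is arranged in the following way. \textbf{Section~\ref{S2}} introduces the critical process, and \textbf{Section~\ref{S3}} states the theorem. In \textbf{Section~\ref{S4}} we compare the proof with earlier ones and say which ingredients are borrowed. \textbf{Section~\ref{S5}} computes the second logarithmic derivative, \textbf{Section~\ref{S6}} solves the Riemann--Hilbert problem, and \textbf{Section~\ref{S7}} treats large~$a$. These steps are combined in \textbf{Section~\ref{S8}}.

\section{The critical determinantal process}
\label{S2}
Let $\Pi$ be a product of $M$ independent $N\times N$ matrices with i.i.d.\ standard complex Gaussian entries. Subtract $(M+1)(\log N-1/(2N))$ from the eigenvalues of $\log(\Pi^*\Pi)$, and let $N\to\infty$ with $M/N\to\alpha>0$. By Liu, Wang, and Wang~\cite{LWW}, the correlation kernel converges to
\begin{equation}
\label{Kcrit}
K_{\crit}(x,y)=\frac1{(2\pi i)^2}\int\limits_{\tilde\gamma}ds\int\limits_\gamma dt\;\frac{\Gamma(t)}{\Gamma(s)}\,\frac{e^{\alpha s^2/2-ys}}{e^{\alpha t^2/2-xt}}\,\frac1{s-t},\quad x,y\in\R.
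\end{equation}
Here $\tilde\gamma=1+i\R$ is directed upwards, and $\gamma$ is a counterclockwise loop around $(-\infty,0]$. For definiteness, $\gamma$ consists of the points at distance $1/4$ from $(-\infty,0]$. The parameter $\alpha>0$ is fixed throughout, and constants may depend on it.

The critical process is the determinantal process on $\R$ with the kernel~\eqref{Kcrit}. Denote by $\PP(a)$ the probability that it has no particles in $(a,+\infty)$. We use only two facts about this probability: it is a non-negative, non-decreasing function of $a$, and it is given by the Fredholm series
\begin{equation}
\label{series}
\PP(a)=1+\sum_{n=1}^\infty\frac{(-1)^n}{n!}\int\limits_{(a,+\infty)^n}\det\big(K(x_j,x_k)\big)_{j,k=1}^n\,dx_1\cdots dx_n,
\end{equation}
where
\begin{equation}
K(x,y)=e^{-(x-y)/2}K_{\crit}(x,y).
\end{equation}
The factor $e^{-(x-y)/2}$ cancels in each determinant.

\section{Main result}
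\label{S3}
For $a\in\R$ set
\begin{equation}
w(z)=\Gamma(z)\,e^{-\alpha z^2/2+az}.
\end{equation}
The Riemann--Hilbert problem of~\cite{BS} asks for a $2\times2$ matrix function with the following properties. As usual, the $+$ side of a contour is on its left.

\begin{problem}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $Y(z)$ is analytic in $\C\setminus(\gamma\cup\tilde\gamma)$ and has continuous boundary values $Y^\pm(z)$;
\item for $z\in\gamma\cup\tilde\gamma$,
\begin{equation}
\label{jump}
Y^+(z)=Y^-(z)\begin{pmatrix}1&1_{\tilde\gamma}(z)/w(z)\\-1_\gamma(z)\,w(z)&1\end{pmatrix};
\end{equation}
\item $Y(z)\to I$ as $z\to\infty$ in $\C\setminus(\gamma\cup\tilde\gamma)$.
\end{enumerate}
\end{problem}

\begin{thm}[Berezin and Strahov]
\label{main}
For every $a\in\R$, the kernel $K(x,y)$ defines a trace-class operator $\oK|_{L_2(a,+\infty)}$, and Problem Y-RH has a unique solution. This solution satisfies
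\begin{equation}
\label{expansion}
Y(z)=I+\frac{Y_1(a)}z+\frac{Y_2(a)}{z^2}+O\Big(\frac1{z^3}\Big),\quad z\to\infty.
\end{equation}
With $u(x)=-(Y_1(x))_{1,2}\,(Y_1(x))_{2,1}$, one has
\begin{equation}
\label{TW}
\PP(a)=\det\big(\oI-\oK|_{L_2(a,+\infty)}\big)=\exp\bigg(-\int\limits_a^{+\infty}(x-a)u(x)\,dx\bigg),\quad a\in\R.
\end{equation}
Furthermore, as $x\to+\infty$,
\begin{equation}
\label{asympt}
u(x)=u_0(x)\bigg(1+O\Big(\frac{(\log x)^2}x\Big)\bigg),\qquad
u_0(x)=\frac{\exp\big(-\frac1{2\alpha}\big(x^2+(\log\frac x\alpha)^2\big)\big)}{\Gamma(\frac x\alpha)\sqrt{2\pi\alpha}}.
\end{equation}
\end{thm}

\begin{rem}
The width of the loop $\gamma$ is immaterial. Changing it multiplies $Y(z)$ on the right, in the region between the two loops, by $\left(\begin{smallmatrix}1&0\\\pm w(z)&1\end{smallmatrix}\right)$. Since $w$ has Gaussian decay there, neither solvability nor the expansion~\eqref{expansion} is affected.
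\end{rem}

The next statement is \cite[Corollary 3.5]{BS} with the integrals evaluated.

\begin{cor}
\label{tail}
As $a\to+\infty$,
\begin{equation}
1-\PP(a)=\frac{\alpha^2}{a^2}\,u_0(a)\bigg(1+O\Big(\frac{(\log a)^2}a\Big)\bigg).
\end{equation}
\end{cor}

\section{Comments on the proof of Theorem~\ref{main} and related works}
\label{S4}
\subsection{}
The closest earlier work is~\cite{BS}. No result of that paper is used below, but several ideas come from it. Up to weights, our operators $\oA$ and $\oB$ are those of \cite[Section 6]{BS}, and their Airy counterparts are in Bertola and Cafasso~\cite[Section 3]{BC}. The deduction of $\PP>0$ from analyticity and monotonicity is taken from \cite[Lemma 7.1]{BS}. The residue sum and the position of the vertical line in Section~\ref{S7} appear in \cite[Proposition 8.2]{BS}. Writing $1/(s-t)$ as a Laplace integral and permuting factors inside a determinant is a common device; see Cafasso and Claeys~\cite{CC} for related identities. It is also classical to recast triangular jumps as equations for Cauchy integrals.

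\subsection{}
What we add is the two-parameter identity $\PP(a+x+y)=\det(\oI-\oB_y\oA_x)$ and the way it is used. It removes three parts of the proof in~\cite{BS}.

First, the identity needs only one exchange of two Hilbert--Schmidt operators. The Fourier conjugation of \cite[Section 6]{BS} disappears, together with its principal values, unbounded operators, and truncations. We never form a block operator, so we need not show that $\oA$ and $\oB$ are of trace class.

Second, the identity gives $(\log\PP)''$ before $Y$ has been mentioned. We never differentiate $Y$ with respect to $a$, and the Lax equation of \cite[Proposition 7.3]{BS} is not needed.

Third, the identity holds for every position of the vertical contour. Since we differentiate in $x$ and $y$ with $a$ fixed, this position may depend on $a$ at no cost. Thus the Riemann--Hilbert problem is neither rescaled nor normalized, and the uniform $L_2$ bound for Cauchy operators on Lipschitz curves, used in \cite[Section 8]{BS}, plays no role. The asymptotic analysis involves only bounded kernels on spaces of finite measure.

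\subsection{}
The kernel $K$ has the form $\int_0^\infty\phi(x+q)\chi(q+y)\,dq$. For such kernels, Krajenbrink~\cite{Kr} (when $\phi=\chi$) and Bothner~\cite[Lemma 2.2]{Bo} showed, under regularity assumptions, that the second logarithmic derivative factorizes wherever the determinant is non-zero. Proposition~\ref{second} is a contour version of that fact with a different proof, in which nothing is integrated by parts and no $L_2$ function is evaluated at an endpoint.

The general results do not by themselves give Theorem~\ref{main}. The Riemann--Hilbert problem \cite[Problem 2.6]{Bo} is posed on one line in terms of the Fourier transforms of $\phi,\chi\in L_1(\R)$, while here $\phi(x)=e^{-x/2}\sum_{k\ge0}(-1)^ke^{-\alpha k^2/2-kx}/k!$ is not integrable at $-\infty$. On that route one must still identify the two factors with the coefficients of Problem Y-RH, prove invertibility, and find the asymptotics. In our version the factors are integrals over $\gamma$ and $\tilde\gamma$ from the start, and the identification is immediate.

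\subsection{}
Factorization of mixed derivatives is familiar in other settings. By the formulas of Tracy and Widom~\cite[Sections I, II]{TW2}, the mixed derivative of $\log\det(\oI-\oK)$ in two \emph{different} endpoints is, up to sign, a product of two values of the resolvent kernel. Rank-one derivatives also underlie the Toda and Hirota equations of Matetski, Quastel, and Remenik~\cite{MQR} and of Rodriguez~\cite{Ro}. Lemma~\ref{split} makes this mechanism available for our single endpoint.

\section{The second logarithmic derivative}
\label{S5}
We use the following textbook properties of Fredholm determinants (see Simon~\cite[Chapters 2, 3, 5]{Si} or Gohberg, Goldberg, and Krupnik~\cite{GGK}). The trace and Hilbert--Schmidt norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.
\begin{enumerate}[label=(D\arabic*)]
\item If $\oS$ and $\oT$ are Hilbert--Schmidt operators acting in opposite directions between two Hilbert spaces, then $\|\oS\oT\|_1\le\|\oS\|_2\|\oT\|_2$ and $\det(\oI-\oS\oT)=\det(\oI-\oT\oS)$.
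\item The determinant $\det(\oI-\oT)$ is continuous in the trace norm, and it is non-zero exactly when $\oI-\oT$ is invertible. If $\oT_x$ is analytic in the trace norm, then $\det(\oI-\oT_x)$ is analytic, and away from its zeros its logarithmic derivative is $-\Tr\big((\oI-\oT_x)^{-1}\oT_x'\big)$.
\item If a trace-class operator on $L_2(b,+\infty)$ has a continuous kernel of order $O(e^{-c(\xi+\eta)})$, $c>0$, then its determinant equals the Fredholm series of that kernel.
\end{enumerate}

Fix $a\in\R$ and $\sigma\ge1$, and introduce the complex measures
\begin{equation}
d\mu(t)=\frac{w(t)\,dt}{2\pi i}\quad\text{on }\gamma,\qquad d\nu(s)=\frac{ds}{2\pi i\,w(s)}\quad\text{on }\sigma+i\R.
\end{equation}
We write $\mu[h]=\int h\,d\mu$ and $\|\mu\|=\int d|\mu|$, and similarly for $\nu$. The constant function $1$ on either contour is denoted by $\one$.

The relation $\Gamma(t)=\Gamma(t+1)/t$ shows that $\Gamma$ is bounded within distance $1/8$ of $\gamma$. By Stirling's formula, $1/\Gamma$ grows at most exponentially in vertical strips. Therefore
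\begin{equation}
\label{decay}
\begin{aligned}
w(z)&=O\big(e^{-\alpha|z|^2/4}\big)&&\text{within distance $1/8$ of $\gamma$},\\
1/w(z)&=O\big(e^{-\alpha|z|^2/4}\big)&&\text{in every vertical strip}.
\end{aligned}
\end{equation}
In particular, $e^{c|z|}$ is integrable with respect to $|\mu|$ and $|\nu|$ for every $c$. Also, the line $\tilde\gamma$ in~\eqref{Kcrit} can be moved to $\sigma+i\R$, which gives
\begin{equation}
\label{Kmunu}
K(a+\xi,a+\eta)=\iint\frac{e^{\xi(t-1/2)}\,e^{-\eta(s-1/2)}}{s-t}\,d\mu(t)\,d\nu(s),\quad\xi,\eta\in\R.
\end{equation}
Here and below $\re t\le1/4$ and $\re s\ge1$. Hence~\eqref{Kmunu} is continuous, and it is $O(e^{-(\xi+\eta)/4})$ for $\xi,\eta\ge0$. As $a$ is arbitrary, $K$ has the decay required in~(D3) on every half-line.

For $x,y\in\C$, define $\oA_x\colon L_2(|\mu|)\to L_2(|\nu|)$ and $\oB_y\colon L_2(|\nu|)\to L_2(|\mu|)$ by
\begin{equation}
\label{AB}
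(\oA_xh)(s)=\int\frac{e^{-x(s-t)}}{s-t}\,h(t)\,d\mu(t),\qquad
(\oB_yh)(t)=\int\frac{e^{-y(s-t)}}{s-t}\,h(s)\,d\nu(s),
\end{equation}
and set $\oA=\oA_0$, $\oB=\oB_0$. The Taylor series in $x$ of the first kernel is dominated by the square-integrable function $\frac43e^{|x|(|s|+|t|)}$. Thus $\oA_x$ is entire in the Hilbert--Schmidt norm, and so is $\oB_y$. Differentiation cancels the denominators, so the derivatives at zero have rank one:
\begin{equation}
\label{rankone}
\oA'h=-\mu[h]\,\one,\qquad\oB'h=-\nu[h]\,\one.
\end{equation}

\begin{lem}
\label{split}
For all real $x$ and $y$, the operator $\oK|_{L_2(a+x+y,+\infty)}$ is of trace class, and
\begin{equation}
\label{two}
\PP(a+x+y)=\det\big(\oI-\oK|_{L_2(a+x+y,+\infty)}\big)=\det(\oI-\oB_y\oA_x).
\end{equation}
\end{lem}
\begin{proof}
Define $\oU\colon L_2(|\mu|)\to L_2(x,+\infty)$ and $\oL\colon L_2(x,+\infty)\to L_2(|\nu|)$ by
\[
(\oU h)(\xi)=\int e^{\xi(t-1/2)}h(t)\,d\mu(t),\qquad(\oL h)(s)=\int_x^{+\infty}e^{-\eta(s-1/2)}h(\eta)\,d\eta.
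\]
Both are Hilbert--Schmidt operators, because
\[
\|\oU\|_2^2=\int\frac{e^{x(2\re t-1)}}{1-2\re t}\,d|\mu|(t)<\infty,\qquad\|\oL\|_2^2=\frac{e^{-x(2\sigma-1)}}{2\sigma-1}\,\|\nu\|<\infty.
\]
Since $\int_x^{+\infty}e^{-\xi(s-t)}d\xi=e^{-x(s-t)}/(s-t)$, we have $\oA_x=\oL\oU$. By~(D1), the operator $\oU\oB_y\oL$ is of trace class, and $\det(\oI-\oB_y\oA_x)=\det(\oI-\oU\oB_y\oL)$. By~\eqref{Kmunu}, its kernel is $K(a+y+\xi,a+y+\eta)$, $\xi,\eta>x$. It is therefore a translate of $\oK|_{L_2(a+x+y,+\infty)}$. The first equality in~\eqref{two} follows from (D3) and~\eqref{series}.
\end{proof}

\begin{lem}
\label{positive}
The function $\PP$ is analytic and positive on $\R$, and it tends to $1$ at $+\infty$. The operators $\oI-\oA\oB$ and $\oI-\oB\oA$ are invertible.
\end{lem}
\begin{proof}
The function $x\mapsto\det(\oI-\oB\oA_x)$ is entire and equals $\PP(a+x)$ for real $x$. It tends to $1$ as $x\to+\infty$, since $\|\oA_x\|_2\le e^{-3x/4}\|\oA\|_2$ for $x\ge0$. If $\PP(a)$ were zero, then by monotonicity this entire function would vanish for all $x\le0$, and so identically, which is impossible. Thus $\det(\oI-\oA\oB)=\det(\oI-\oB\oA)=\PP(a)>0$, and $a$ was arbitrary.
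\end{proof}

The rest of the proof concerns the two functions
\begin{equation}
\label{fg}
f=(\oI-\oA\oB)^{-1}\one\in L_2(|\nu|),\qquad g=(\oI-\oB\oA)^{-1}\one\in L_2(|\mu|).
\end{equation}

\begin{prop}
\label{second}
For every $a\in\R$ and every choice of $\sigma\ge1$,
\begin{equation}
(\log\PP)''(a)=-\mu[g]\,\nu[f].
\end{equation}
\end{prop}
\begin{proof}
Take the logarithmic derivative of~\eqref{two} in $x$ at $x=0$. By (D2) and~\eqref{rankone},
\[
(\log\PP)'(a+y)=-\Tr\big((\oI-\oB_y\oA)^{-1}\oB_y\oA'\big)=\mu\big[(\oI-\oB_y\oA)^{-1}\oB_y\one\big].
\]
The derivative of $(\oI-\oB_y\oA)^{-1}\oB_y$ at $y=0$ is
\[
(\oI-\oB\oA)^{-1}\oB'\big(\oI+\oA(\oI-\oB\oA)^{-1}\oB\big)=(\oI-\oB\oA)^{-1}\oB'(\oI-\oA\oB)^{-1}.
\]
By~\eqref{rankone} and~\eqref{fg}, this operator sends $\one$ to $-\nu[f]\,g$.
\end{proof}

\section{Solution of the Riemann--Hilbert problem}
\label{S6}
In this section $\sigma=1$, so that $\nu$ is a measure on $\tilde\gamma$.

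\begin{prop}
\label{RH}
For every $a\in\R$, the unique solution of Problem Y-RH is the matrix $Y=(F,G)$ with the columns
\begin{equation}
\label{FG}
F(z)=\binom10+\int\limits_\gamma\binom{(\oB f)(t)}{g(t)}\frac{d\mu(t)}{z-t},\qquad
G(z)=\binom01+\int\limits_{\tilde\gamma}\binom{f(s)}{(\oA g)(s)}\frac{d\nu(s)}{s-z}.
\end{equation}
It satisfies~\eqref{expansion}, with $(Y_1(a))_{2,1}=\mu[g]$ and $(Y_1(a))_{1,2}=-\nu[f]$.
\end{prop}
\begin{proof}
The measures are finite, so the vectors under the integral signs are integrable. Hence $F$ is analytic off $\gamma$ and bounded within distance $1/8$ of $\tilde\gamma$, while $G$ is analytic off $\tilde\gamma$ and bounded within distance $1/8$ of $\gamma$. By~\eqref{fg}, $\one+\oA\oB f=f$ and $\one+\oB\oA g=g$. This says that the two vectors under the integral signs are $G|_\gamma$ and $F|_{\tilde\gamma}$, respectively. Thus
\begin{equation}
\label{FG2}
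F(z)=\binom10+\frac1{2\pi i}\int\limits_\gamma\frac{w(t)G(t)}{z-t}\,dt,\qquad
G(z)=\binom01+\frac1{2\pi i}\int\limits_{\tilde\gamma}\frac{F(s)/w(s)}{s-z}\,ds.
\end{equation}

By~\eqref{decay}, each numerator is analytic and has Gaussian decay within distance $1/8$ of its contour. For $z$ on a given side of the contour, we may therefore integrate along the parallel contour at distance $1/8$ on the other side. The denominator is then at least $1/8$ in modulus. It follows that the boundary values are continuous. It also follows, on substituting
\[
\frac1{z-t}=\frac1z+\frac t{z^2}+\frac{t^2}{z^3}+\frac{t^3}{z^3(z-t)}
\]
and the same identity in $s$, that~\eqref{expansion} holds uniformly up to the contours. The columns of $Y_1(a)$ are $\mu[G]$ and $-\nu[F]$, which gives the two stated entries.

The Sokhotski--Plemelj formula applied to~\eqref{FG2} gives $F^+-F^-=-wG$ on $\gamma$ and $G^+-G^-=F/w$ on $\tilde\gamma$. These are the jump conditions~\eqref{jump}.

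Finally, the jump matrix has determinant $1$, so $\det Y$ is entire and equals $1$ by Liouville's theorem. If $\widetilde Y$ is another solution, then $\widetilde YY^{-1}$ is entire and tends to $I$, and so $\widetilde Y=Y$.
\end{proof}

\section{Asymptotic analysis}
\label{S7}
We now let $a\to+\infty$ and use the freedom in the choice of the vertical line. Set
\begin{equation}
\label{sigma}
r=\frac a\alpha,\qquad\ell=\frac{\log r}\alpha,\qquad\sigma=r+\ell.
\end{equation}
On this line $\nu$ is close to a positive Gaussian measure.

\begin{lem}
\label{gauss}
For $\sigma$ as in~\eqref{sigma}, both $\nu[\one]$ and $\|\nu\|$ are equal to $u_0(a)\big(1+O((\log a)^2/a)\big)$.
\end{lem}
\begin{proof}
Write $s=r+\zeta$, where $\zeta=\ell+i\tau$, $\tau\in\R$, and set
\[
E=\log\Gamma(r+\zeta)-\log\Gamma(r)-\zeta\log r.
\]
Since $\frac\alpha2s^2-as-\zeta\log r=-\frac1{2\alpha}\big(a^2+(\log r)^2\big)-\frac\alpha2\tau^2$, we have the exact formula
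\begin{equation}
\label{nu}
d\nu=u_0(a)\,e^{-E}\,\sqrt{\frac\alpha{2\pi}}\,e^{-\alpha\tau^2/2}\,d\tau.
\end{equation}

Take $a$ so large that $\ell\ge1$, $2\ell^2\le r$, and $2/r\le\alpha/4$. Let $\psi=\Gamma'/\Gamma$. Convexity of $\log\Gamma$ gives $\psi(r)\le\log r\le\psi(r+1)=\psi(r)+1/r$. Moreover, $|\psi'(z)|\le\sum_{k\ge0}(r+k)^{-2}\le2/r$ for $\re z\ge r$. By Taylor's formula, for all $\tau\in\R$,
\[
|E|\le\frac{|\zeta|+|\zeta|^2}r\le\frac{2(\ell^2+\tau^2)}r,\qquad
|e^{-E}-1|\le|E|e^{|E|}\le\frac{2e\,(\ell^2+\tau^2)}r\,e^{\alpha\tau^2/4}.
\]
The integral of the last expression against the Gaussian probability density in~\eqref{nu} is $O(\ell^2/r)$. Both claims follow.
\end{proof}

\begin{prop}
\label{large}
For $\sigma$ as in~\eqref{sigma}, as $a\to+\infty$,
\[
\mu[g]=1+O(e^{-a}),\qquad\nu[f]=u_0(a)\bigg(1+O\Big(\frac{(\log a)^2}a\Big)\bigg).
\]
\end{prop}
\begin{proof}
The residue theorem and the inequality $\re t\le1/4$ on $\gamma$ give
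\begin{equation}
\label{mu}
\mu[\one]=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\,e^{-\alpha k^2/2-ak}=1+O(e^{-a}),\qquad\|\mu\|=O(e^{a/4}).
\end{equation}
The kernels of $\oA$ and $\oB$ are bounded by $4/3$. Hence the norms of $\oA\oB$ and $\oB\oA$ do not exceed
\[
\varepsilon=2\|\mu\|\|\nu\|=O\big(e^{a/4}u_0(a)\big),
\]
where we used Lemma~\ref{gauss}. This tends to zero faster than any exponential. Once $\varepsilon\le1/2$, both inverses in~\eqref{fg} differ from $\oI$ by at most $2\varepsilon$ in norm, and the Cauchy--Schwarz inequality yields
\[
\big|\mu[g]-\mu[\one]\big|\le2\varepsilon\|\mu\|,\qquad\big|\nu[f]-\nu[\one]\big|\le2\varepsilon\|\nu\|.
\]
It remains to apply~\eqref{mu} and Lemma~\ref{gauss}.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{tail}}
\label{S8}
\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{split} gives the trace-class property and the first equality in~\eqref{TW}. Proposition~\ref{RH} gives existence, uniqueness, and~\eqref{expansion}. Together with Proposition~\ref{second} for $\sigma=1$, it shows that
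\[
u(a)=-(\log\PP)''(a),\quad a\in\R.
\]
Now apply Proposition~\ref{second} with $\sigma$ as in~\eqref{sigma}. Then Proposition~\ref{large} gives~\eqref{asympt}.

In particular, $u$ is continuous and decays faster than any exponential at $+\infty$. The function $\log\PP(a)+\int_a^{+\infty}(x-a)u(x)\,dx$ has zero second derivative, and by Lemma~\ref{positive} it tends to zero as $a\to+\infty$. It is therefore identically zero, which proves~\eqref{TW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tail}]
Set $u_k(x)=(\alpha/x)^ku_0(x)$ for $k=1,2$, and $\delta(x)=(\log x)^2/x$. Since $u_k'(x)/u_k(x)=-x/\alpha+O(\log x)$, we have $-u_k'=u_{k-1}(1+O(\delta))$. The function $\delta$ is eventually decreasing, and therefore
\[
\int_a^{+\infty}u_{k-1}(x)\big(1+O(\delta(x))\big)\,dx=u_k(a)\big(1+O(\delta(a))\big).
\]
Applying this twice to $-\log\PP(a)=\int_a^{+\infty}\int_x^{+\infty}u(y)\,dy\,dx$, we find that $-\log\PP(a)=u_2(a)(1+O(\delta(a)))$. The claim follows, because $1-e^{-v}=v(1+O(v))$ as $v\to0$.
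\end{proof}

\end{document}
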